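\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Simple Approach to External Memory Range Reporting\\ with Fast Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nekrich's bounds for dynamic two-dimensional
orthogonal range reporting in external memory. The proof yields a
deterministic data structure with optimal space usage, optimal worst-case
query cost, and amortized update cost $O(\log_B^{1+\eps}N)$.
\end{abstract}

\section{Introduction}
A data structure for orthogonal range reporting maintains a set $S$ of $N$
points in the plane under insertions and deletions. Given a rectangle
$Q=[a,b]\times[c,d]$, it lists the $K$ points of $S\cap Q$. We work in the
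external memory model~\cite{AV88}, with blocks of $B$ words and an internal
memory that holds a constant number of blocks. Throughout, $\log$ stands for
$\log_2$ and $L=\max\{2,\lceil\log_B N\rceil\}$.

Arge, Samoladas, and Vitter~\cite{ASV99} achieved query cost $O(L+K/B)$ with
$O((N/B)\log N/\log L)$ blocks, which is the optimal space for this query cost.
Their updates take $O(L\log N/\log L)$ I/Os. Nekrich~\cite{N11} reduced the
update cost to $O(L^2)$ and obtained two further trade-offs; see
Table~\ref{tbl:results}. Later Brodal~\cite{B16} described a buffered priority
search tree with fast updates for every $B$. It handles three-sided ranges and
its query cost is amortized, so it does not imply the worst-case query bounds
of~\cite{N11}.

The main difficulty lies in the case of large $B$. There Nekrich first adds
buffers to the external priority search tree. This requires keeping a heap
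order among stored and buffered points, refilling depleted nodes, and splitting
nodes. He then places these trees in a range tree that has a second system of
buffers, together with buffered B-trees and a further structure for the middle
part of a query.

\begin{table}[tbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Source & Query Cost & Update Cost & Space Usage\\ \hline
\cite{ASV99} & $O(L+K/B)$ & $O(L\log N/\log L)$ & $O((N/B)\log N/\log L)$\\
\cite[Theorem 1]{N11} & $O(L+K/B)$ & $O(L^2)$ & $O((N/B)\log N/\log L)$\\
\cite[Theorem 2]{N11} & $O(L\log^2L+K/B)$ & $O(L\log^2L)$ & $O((N/B)\log N)$\\
\cite[Theorem 3]{N11} & $O(L+K/B)$ & $O(L^{1+\eps})\,\dagger$ & $O((N/B)\log N)$\\
\hline
Theorem~\ref{thm:main} & $O(L+K/B)$ & $O(L^{1+\eps})$ & $O((N/B)\log N/\log L)$\\
Theorem~\ref{thm:second} & $O(L\log^2L+K/B)$ & $O(L\log^2L)$ & $O((N/B)\log N)$\\
\hline
\end{tabular}
\caption{Bounds for two-dimensional range reporting. Update costs are amortized,
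and $\eps>0$ is any constant. The result marked $\dagger$ is randomized and
needs integer coordinates.}
\label{tbl:results}
\end{table}

\medskip\noindent{\bf Our Results.}
We prove all three theorems of~\cite{N11} without using any lemma of that paper.
Our Theorem~\ref{thm:main} contains both its first and its third theorem, and
needs neither randomization nor integer coordinates.

For large $B$ we use one tree and no priority search trees. Its internal nodes
store copies of a few extreme points. If such a sample fails to answer a query,
the output is large enough to pay for visiting the children. Samples are always
recomputed from scratch, so there is no heap order, no refilling, and no node
splitting. For small $B$ we use a range tree with priority search trees on only
a few levels. This removes the need for the one-dimensional reporting structure
of~\cite{MPP05} and for the compressed lists built around it in~\cite{N11}.

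The ingredients have precedents. The case distinction on $B$, and the choice of
buffers so small that those on a path fit into one block, come from~\cite{N11}.
Buffering is due to Arge~\cite{A03}, and for partial and global rebuilding
see~\cite{O83}. Recursion on rows and columns appears in~\cite{ABR00}. Charging
a slower search to a large output is filtering search~\cite{Ch86}. The closest
relatives of our samples are the capped lists of extreme points
in~\cite{N10,NV13} and the lists for ranges of children in~\cite{N11}.
Lemma~\ref{lemma:leaf} is a variant of the static construction in~\cite{ASV99}.
Section~\ref{sec:small} combines dynamic fractional cascading~\cite{MN90} with
the old idea of omitting secondary structures on most levels~\cite{M84}.

\medskip\noindent{\bf Overview.}
Section~\ref{sec:large} is self-contained and achieves $O(1)$ update cost when
$B\ge(2\log N)^\gamma$, for a constant $\gamma$. Together with the bound
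of~\cite{ASV99} for smaller $B$, this already proves \cite[Theorem~1]{N11}.
Section~\ref{sec:small} is needed only for the update costs below $L^2$.

Ties between coordinates are broken lexicographically. Only absent points are
inserted and only present points are deleted. We work in phases: a phase that
starts with $N_0$ points builds the structure anew and lasts for $N_0/2$
updates. Within a phase we fix $N=2N_0$, so that $N/4\le|S|\le N$. We assume
that $N$ exceeds $B$ and a suitable constant, since otherwise $S$ fits into
$O(1)$ blocks.

\section{Range Reporting for Large $B$}
\label{sec:large}
Let $\gamma\ge8$ be a constant to be fixed later, and suppose that
$B\ge(2\log N)^\gamma$. We set
\[
f=\lfloor B^{1/\gamma}\rfloor,\qquad \beta=\lfloor B/f\rfloor,\qquad \tau=f^3B .
\]
These will be the fan-out, the buffer size, and the sample threshold. Note that
$f\ge\log N\ge4$, $f\ge L$, and $f^8\le B$. In bounds of the form $f^{O(1)}$ the
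exponent never depends on $\gamma$. We begin with the static structure that is
used in the leaves.

\begin{lemma}\label{lemma:leaf}
A set of $n\le f^7B$ points can be stored in $O(\lceil n/B\rceil\log_Lf)$ blocks
so that range reporting queries take $O(L+K/B)$ I/Os. The construction takes
$f^{O(1)}$ I/Os.
\end{lemma}
\begin{proof}
First consider queries $(-\infty,b]\times[c,d]$ on $m$ points. Sweep the points
from left to right, maintaining a partition of the $y$-axis into intervals,
initially just one. Each interval has an open bucket that holds the swept points
falling into it. When a bucket reaches $2B$ points, close it, split its
interval in two, and open two buckets with copies of $B$ points each. This
creates at most $1+2m/B$ buckets, and we store them all. A query reads the
buckets that were open when the sweep was at $b$ and whose intervals meet
$[c,d]$. All but two of them contain at least $B$ answers, so $O(1+K/B)$ blocks
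are read.

Now cut the plane into vertical slabs of $B$ points and build a tree of fan-out
$L$ over the slabs. It has $O(\log_Lf)$ levels. For each node, sweep its points
once in each direction. The buckets fill $O(\lceil n/B\rceil)$ blocks per level.
The tree, together with the interval, lifespan, and address of every bucket,
takes $O(f^8)$ words and can be loaded in $O(1)$ I/Os. For a query, find the
lowest node whose slab contains $[a,b]$. If it is a leaf, read its points.
Otherwise the query is three-sided within each of its at most $L$ children.

A sweep over sorted points needs only the intervals and their counters in
memory, and each bucket can be filled by one scan. Hence the construction takes
$f^{O(1)}$ I/Os.
\end{proof}

\noindent{\bf Samples.}
Suppose that a rectangle is cut into $f$ columns. An interval $J$ of its
$x$-range is \emph{crossing} if it does not lie within one column. For a set $A$
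of points in the rectangle, $A[J]$ denotes the points with $x$-coordinate in
$J$. A subset $C\subseteq A$ is a \emph{$k$-sample} of $A$ if
\[
C[J]=A[J]\quad\text{or}\quad |C[J]|\ge k\qquad\text{for every crossing interval }J .
\]
To \emph{thin} a set means to keep only its $2\tau$ leftmost and $2\tau$
rightmost points in each column.

\begin{fact}\label{fact:sample}
(a) A union of $k$-samples is a $k$-sample of the union.
(b) If the same $t$ updates are applied to a set and to a $k$-sample of it, the
latter becomes a $(k-t)$-sample.
(c) For $k\le2\tau$, a thinned $k$-sample is a $k$-sample.
\end{fact}
\begin{proof}
Parts (a) and (b) follow from the definition. For (c), suppose that thinning
discards a point $p\in C[J]$. Since $J$ is crossing, it extends from $p$ to one
side of the column of $p$. Hence it contains $2\tau$ points that were kept.
\end{proof}

\noindent{\bf The Tree.}
Each node $u$ has a rectangle $R(u)$, a set $A(u)$ of points in $R(u)$, and a
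buffer of at most $\beta$ updates. Applying the buffer to $A(u)$ gives the set
$S(u)$. For the root, $R(u)$ is the plane and $S(u)=S$. Some nodes, including
the root, are \emph{primary}.

To \emph{build} $u$ on a set of $n_u$ points, we let $A(u)$ be this set and
start with an empty buffer. If $n_u\le f^7B$, then $u$ is a leaf and $A(u)$ is
stored by Lemma~\ref{lemma:leaf}. Otherwise we cut $R(u)$ into $f$ horizontal
\emph{rows} with equally many points, up to rounding, and build a non-primary
child for each row. If $u$ is primary, we also cut $R(u)$ into $f$
\emph{columns} with equally many points and build a primary child for each
column. If $u$ is not primary, it inherits the column boundaries of its parent
and has no column children. Thus every path from the root consists of column
edges followed by row edges.

An internal node $u$ does not store $A(u)$. At all times this set is the union
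of the sets $S(w)$ over the row children $w_1,\dots,w_f$, and also over the
column children if there are any. Instead $u$ stores, for all
$1\le i\le j\le f$, the set
\begin{equation}\label{eq:sample}
C_{ij}(u)=\mathrm{thin}\bigl(C(w_i)\cup\dots\cup C(w_j)\bigr).
\end{equation}
Here $C(w)=S(w)$ if $w$ is a leaf. Otherwise $C(w)$ is $C_{1f}(w)$ with the
buffer of $w$ applied. Each $C_{ij}(u)$ is an array of $O(f^4)$ blocks, sorted by
$x$, with an index that holds the first $x$-coordinate of every block. So we can
locate and count the points of $C_{ij}(u)[J]$ in $O(1)$ I/Os. The buffer,
boundaries, and pointers of a node fit into $O(1)$ blocks.

\medskip\noindent{\bf Insertions and Deletions.}
Every update is given to the root. A node $u$ appends each update that it
receives to its buffer, and then acts as follows.
\begin{itemize}
\item \emph{Rebuild.} If $u$ is a leaf with $\beta$ buffered updates, or an
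internal node that has received $\lfloor n_u/(4f)\rfloor$ updates since it was
last built, we discard its subtree and build $u$ on $S(u)$.
\item \emph{Flush.} Otherwise, if the buffer holds $\beta$ updates, we empty it.
Each child in turn receives, in order, the updates that lie in its rectangle.
Afterwards all sets $C_{ij}(u)$ are recomputed by~\eqref{eq:sample}.
\end{itemize}

Until $u$ is rebuilt, the size of $S(w)$ for a child $w$ stays within
$1+n_u/(4f)$ of $n_u/f$. Therefore
\begin{equation}\label{eq:size}
n_u/(2f)\le n_w\le 2n_u/f ,
\end{equation}
and a path from the root has at most $h=\lceil\log_{f/2}N\rceil$ nodes. We have
$h=O(\log_fN)=O(L)$ and $h\le f$. In particular $h\beta\le B$, which gives the
two invariants that we need.

\begin{fact}\label{fact:stale}
The set $S\cap R(u)$ arises from $A(u)$ by at most $B$ updates, all of which are
in the buffers of $u$ and its ancestors.
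\end{fact}
\begin{fact}\label{fact:inv}
The set $C_{ij}(u)$ is a $\tau$-sample of $S(w_i)\cup\dots\cup S(w_j)$.
\end{fact}
\begin{proof}
Fact~\ref{fact:stale} follows from the definitions of $A(u)$ and $S(u)$. For
Fact~\ref{fact:inv}, note that $S(w_i),\dots,S(w_j)$ change only when
$C_{ij}(u)$ is about to be recomputed. By Fact~\ref{fact:sample} and induction
from the leaves, $C_{ij}(u)$ is a $(2\tau-(h-t)\beta)$-sample if $u$ has depth
$t$. Finally, $2\tau-h\beta\ge\tau$.
\end{proof}

Recomputing the sets $C_{ij}(u)$ by sorting and scanning takes $f^{O(1)}$ I/Os.
The same bound holds for a flush, apart from the flushes and rebuilds that it
triggers. Indeed, the updates for one child are appended in internal memory, and
the buffers of all nested flushes hold only $h\beta\le B$ updates.

For a rebuild we collect $S(u)$ by the query procedure below, started in $u$
with $Q=R(u)$. Each new node $w$ then costs $f^{O(1)}\lceil n_w/B\rceil$ I/Os,
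including sorting, because $\log N\le f$. A point lies in at most $t+1$
rectangles of depth $t$, so in at most $h^2$ rectangles in all. Hence building a
subtree on $n$ points takes $f^{O(1)}\lceil n/B\rceil$ I/Os.

It follows that flushes and rebuilds of a node cost $f^{O(1)}/B$ I/Os per update
that it receives. An update is received at most $h^2$ times, and writing it to
the root takes $O(1)$ I/Os. So the amortized update cost, including the
construction at the start of a phase, is $O(1)+f^{O(1)}/B$. We now fix $\gamma$
larger than this exponent, and the cost becomes $O(1)$.

\medskip\noindent{\bf Answering Queries.}
Let $Q=J\times[c,d]$. A \emph{visit} to $u$ reports $S\cap Q\cap R(u)$, and we
start by visiting the root. During the visit the buffers of $u$ and its
ancestors are kept in memory. By Fact~\ref{fact:stale}, once we can read
$A(u)\cap Q'$ for a rectangle $Q'\subseteq R(u)$, we can \emph{correct} it to
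$S\cap Q'$. We drop all points mentioned in these buffers, and add the points of
$Q'$ whose latest mention is an insertion. There are three cases.
\begin{enumerate}
\item If $u$ is a leaf, query its static structure and correct the result.
\item If $u$ is primary and $J$ lies within one column, visit that column child.
\item Otherwise $J$ is crossing. Visit the at most two rows that $[c,d]$ covers
only in part. Let $w_i,\dots,w_j$ be the rows that it covers completely, if there
are any, and count $C_{ij}(u)[J]$. If the count is below $\tau$, then by
Fact~\ref{fact:inv} these are all the points of $A(u)\cap Q$ in those rows; read
and correct them. If not, call $u$ \emph{heavy} and visit $w_i,\dots,w_j$.
\end{enumerate}

The corrections are applied to disjoint parts of $Q$, and each changes the size
of a result by at most $B$. So the query costs $O(K/B)$ I/Os, plus $O(1)$ for
each visited internal node and $O(L)$ for each visited leaf.

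Apart from the children of heavy nodes, we visit one path of column edges and
then at most two paths of row edges, toward $c$ and toward $d$. These paths have
$O(h)$ nodes and at most two leaves, so they cost $O(L)$. The rectangle of a
heavy node contains at least $\tau-B\ge\tau/2$ answers, and heavy nodes of equal
depth have disjoint rectangles. Hence there are at most $2hK/\tau$ heavy nodes.
Their children cost $O(L\cdot f\cdot hK/\tau)=O(K/B)$, because $L,h\le f$ and
$\tau=f^3B$.

\medskip\noindent{\bf Space Usage.}
Every node $u$ has $|A(u)|\ge n_u/2$, and $n_u\ge f^6B/2$ by~\eqref{eq:size}
unless $u$ is the root. By Fact~\ref{fact:stale}, $R(u)$ contains $\Omega(n_u)$
points of $S$. Thus $\sum n_u=O(N)$ for any set of nodes with disjoint
rectangles.

Leaves reached by the same number of column edges have disjoint rectangles. So
all leaves together use $O(h(N/B)\log_Lf)=O((N/B)\log N/\log L)$ blocks.
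Internal nodes reached by the same numbers of column edges and of row edges also
have disjoint rectangles. So there are $O(h^2N/(f^7B))$ internal nodes. Each
uses $O(f^6)$ blocks, for a total of $O(hN/B)$. This completes the proof of the
following lemma.

\begin{lemma}\label{lemma:large}
There is a constant $\gamma$ such that, for $B\ge(2\log N)^\gamma$, range
reporting queries can be answered in $O(L+K/B)$ I/Os in the worst case, using
$O((N/B)\log N/\log L)$ blocks and $O(1)$ amortized I/Os per update.
\end{lemma}

\section{Range Reporting for Small $B$}
\label{sec:small}
Now let $B<(2\log N)^\gamma$. Then $\log B=O(\log\log N)$, and therefore
\begin{equation}\label{eq:small}
\log L=\Theta(\log\log N)\qquad\text{and}\qquad \log N=O(L\log L).
\end{equation}
In this range the update cost $O(L\log N/\log L)$ of~\cite{ASV99} is $O(L^2)$,
so \cite[Theorem~1]{N11} is now proved. To go below $L^2$ we use three standard
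tools.
\begin{itemize}
\item \emph{External priority search trees}~\cite{ASV99} store $n\le N$ points in
$O(1+n/B)$ blocks. They answer three-sided queries of a fixed orientation in
$O(L+K/B)$ I/Os and support updates in $O(L)$ I/Os.
\item \emph{Union-split-find}~\cite{MN90} maintains a list of $n$ items, some of
them marked, in $O(n)$ words. It finds the next marked item after a given item
in $O(\log\log n)$ worst-case time. Inserting at a given position, deleting,
marking, and unmarking take $O(\log\log n)$ amortized time. We pack the words of
these structures into blocks and spend $O(1)$ I/Os per step.
\item A \emph{weight-balanced B-tree}~\cite{AV03} with parameters $r\ge8$ and $s$
has fan-out $O(r)$ and all leaves on level $0$. A node on level $i$ has
$O(r^is)$ keys below it, and $\Omega(r^is)$ unless it is the root. Insertions
rebalance the tree by splitting nodes. A node on level $i$ is split only after
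$\Omega(r^is)$ insertions below it since its creation.
\end{itemize}

\noindent{\bf A Range Tree with Checkpoints.}
Let $8\le r=O(L)$ and $g\ge1$ be integers, and put $s=rB$ and
$\lambda=r+\log\log N$. The base tree is a weight-balanced B-tree on the
$x$-coordinates, in which deleted coordinates remain until the end of the phase.
It has $O(N/s)$ nodes and at most $H=O(\log N/\log r)$ levels. Each node keeps
the boundaries of its children in a B-tree, so a search from the root takes
$O(H+L)$ I/Os.

Every node $v$ stores the points of its slab in a list sorted by $y$. The list
is cut into \emph{chunks} of $\Theta(s)$ points, or is a single smaller chunk,
and a chunk occupies $O(r)$ blocks. Every point has a \emph{record} that names
its chunk on each level, and all copies of the point refer to this record. For
each child $w$ of $v$ we keep a union-split-find structure on the chunks of $v$,
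in which a chunk is marked if it contains a point of $w$.

The root and the nodes whose level is divisible by $g$ are \emph{checkpoints}. A
checkpoint also stores its points in a B-tree on $y$, and in two priority search
trees, for ranges open to the left and to the right. A node with $n$ points thus
needs $O(n+s)$ words, and the whole structure uses $O(HN/B)$ blocks.

\begin{fact}\label{fact:step}
Given the successor $q$ of a value $y$ in the list of $v$, we can find the
successor of $y$ in the list of a child $w$ in $O(\lambda)$ I/Os.
\end{fact}
\begin{proof}
We want the first point of $w$ at or after $q$ in the list of $v$. If it exists,
it lies in the chunk of $q$ or in the next chunk marked for $w$. We scan these
two chunks and follow the record of the point that we find.
\end{proof}

\noindent{\bf Answering Queries.}
Let $v$ be the lowest node whose slab contains $[a,b]$. If $v$ is a leaf, we scan
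its list. Otherwise we follow the search paths for $a$ and $b$ to the first
checkpoints strictly below $v$. This divides $Q$ into two three-sided queries in
these checkpoints and $O(gr)$ queries in nodes $w$ whose slabs lie inside
$[a,b]$. The first two are answered by priority search trees.

For the others, we find the successor of $c$ in the nearest checkpoint at or
above $v$, using its B-tree. By Fact~\ref{fact:step} we carry the successor down
to $v$, along both paths, and into every node $w$. Then we read the list of $w$
up to $d$, which takes $O(r+K_w/B)$ I/Os for $K_w$ answers. The query cost is
\begin{equation}\label{eq:query}
O(H+L+gr\lambda+K/B).
\end{equation}

\noindent{\bf Insertions and Deletions.}
We locate the point in the B-tree of the root and then, by Fact~\ref{fact:step},
in all lists on its path. On each level we rewrite one chunk and adjust one mark
in $O(\lambda)$ I/Os. Chunks are split and merged as in a B-tree, $O(1/s)$ times
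per list update in the amortized sense. Each time we repair $O(s)$ records and
$O(r)$ union-split-find structures in $O(s+r\lambda)$ I/Os. So a list update
takes $O(\lambda)$ amortized I/Os. In addition, each of the $O(1+H/g)$
checkpoints on the path is updated in $O(L)$ I/Os.

When a node on level $i$ is split, we rebuild the lists and marks of its two
halves and of its parent by appending the points in sorted order. This takes
$O(r^{i+1}s\lambda)$ I/Os. If the halves are checkpoints, we fill their trees by
insertions in $O(r^isL)$ I/Os. A new root takes over the trees of the old root.
These costs are charged to the $\Omega(r^is)$ insertions that preceded the split.
A phase starts by inserting all points into an empty structure. Altogether the
amortized update cost is
\begin{equation}\label{eq:update}
O\bigl(Hr\lambda+(1+H/g)L\bigr).
\end{equation}

\noindent{\bf Choice of Parameters.}
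For $0<\eps\le1$, take $r=\max\{8,\lceil L^{\eps/2}\rceil\}$ and
$g=\lceil L/r^2\rceil$. By~\eqref{eq:small} we have $\lambda=O(r)$ and
$H=O(\log N/\log L)=O(L)$. Then \eqref{eq:query} is $O(L+K/B)$ and
\eqref{eq:update} is $O(Lr^2)=O(L^{1+\eps})$. Since Lemma~\ref{lemma:large}
covers all larger values of $B$, we have proved the main theorem.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$, a set of $N$ points in the plane can be maintained
deterministically in $O((N/B)\log N/\log\log_BN)$ blocks, so that an orthogonal
range reporting query takes $O(\log_BN+K/B)$ I/Os in the worst case and an update
takes $O(\log_B^{1+\eps}N)$ amortized I/Os.
\end{theorem}

Alternatively, take $r=8$ and $g=H$. Then $H=O(\log N)$, and
$H\lambda=O(L\log^2L)$ by~\eqref{eq:small}. Using \eqref{eq:query},
\eqref{eq:update}, and Lemma~\ref{lemma:large} once more, we get the remaining
trade-off of~\cite{N11}.

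\begin{theorem}\label{thm:second}
A set of $N$ points in the plane can be maintained deterministically in
$O((N/B)\log N)$ blocks, so that an orthogonal range reporting query takes
$O(\log_BN(\log\log_BN)^2+K/B)$ I/Os in the worst case and an update takes
$O(\log_BN(\log\log_BN)^2)$ amortized I/Os.
\end{theorem}

\end{document}
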